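\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HD}{\mathrm{HD}}

\begin{document}
\title{Free and wired spanning forests,\\ plane networks and absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini, Lyons, Peres and Schramm asked whether the free and wired
uniform spanning forests of a network must be equal in law or mutually
singular. Counterexamples were recently found by Cao, Li and Yu and by
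Shmalo. We prove that the dichotomy does hold on every proper plane
network, with arbitrary degrees and conductances. On any network where it
fails, we show that both forests almost surely contain a tree with
uncountably many ends. We then construct a network on which the wired law
is absolutely continuous with respect to the free law, but not conversely.
Finally, for every $\delta>0$, we construct a one-ended cubic graph of
volume growth $O(R^2(\log R)^{1+\delta})$ on which the two laws are distinct
and equivalent. This answers three questions of Cao, Li and Yu.
\end{abstract}

\section{A recognition problem and two forest measures}

\subsection{``Free or wired?'' from a single sample}\label{problem}

Suppose that we are shown one uniform spanning forest of an infinite
network, and are asked whether it was drawn from the free law $\nu$ or from
the wired law $\mu$. On the $3$-regular tree this is easy: the free forest
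is the whole tree and the wired forest is disconnected. On $\mathbb{Z}^d$ the
question is void, since $\mu=\nu$ \cite{P91}. Benjamini, Lyons, Peres and
Schramm asked whether these are the only two possibilities, that is, whether
$\mu\neq\nu$ implies $\mu\perp\nu$
(\cite[Question 15.11]{BLPS}, \cite[Question 10.58]{LP}). They proved this
when the automorphism group has an infinite orbit.

In general the answer is negative. Cao, Li and Yu \cite{CLY} and,
independently, Shmalo \cite{S26} found networks with $\nu\ll\mu$ and
$\mu\not\ll\nu$. The former also found a network with distinct equivalent
laws. Questions 1--3 in Section 5 of \cite{CLY} ask how far this failure
can go:
\begin{itemize}
\item Can it occur on a proper plane network? Can one have $\mu\ll\nu$ and
$\nu\not\ll\mu$?
\item Does it force a tree with infinitely many ends?
\item Can the laws be distinct and equivalent on a one-ended cubic graph,
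and even with volume growth $O(R^2(\log R)^{1+\delta})$?
\end{itemize}
They are asked there for networks whose harmonic Dirichlet functions form a
one-dimensional space modulo constants. We answer all of them. Our examples
satisfy this restriction, and our general theorems do not need it.

The method is to compare spanning forests with different sets of roots.
Each wired tree is rooted at one of its ends, but the unoriented forest
need not show which one. We will see that, for distinct laws, singularity
can only fail if some of these roots are hidden, and that the conditional
law of a hidden root has no atoms.

\subsection{Forest measures}

A network $G=(V,E,c)$ is an infinite, connected, locally finite graph with
conductances $c(e)>0$. Recurrent networks have $\mu=\nu$, so we assume that
$G$ is transient. Let $(V_N)$ be an exhaustion by finite connected sets,
and let $G^N$ be obtained by merging $V\setminus V_N$ into one vertex
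$\partial$. A finite set of edges $\phi$ has weight
$c(\phi)=\prod_{e\in\phi}c(e)$. The laws $\nu$ and $\mu$ are the weak limits
of the weighted spanning tree measures on $V_N$ and on $G^N$.

\begin{definition}{\bf (Forests with roots)}
For $S\subset V$, consider the spanning forests of $G^N$ in which each tree
contains exactly one point of $(S\cap V_N)\cup\{\partial\}$, its root. Let
$Z^N(S)$ be their total weight, $\mu_S^N$ the associated probability
measure, and $\mu_S$ its weak limit. We write $\mu_x$ for $\mu_{\{x\}}$.
\end{definition}

Thus $\mu_\emptyset=\mu$. The orientation of the edges towards the roots
passes to the limit, so under $\mu$ each vertex $x$ has an \emph{outgoing
ray} $\gamma_x$. The letter $F$ always denotes the unoriented forest, and
absolute continuity always refers to the law of $F$. We denote by $\rho_x$
the conditional law of $\gamma_x$ given $F$.

\subsection{Results and structure of the paper}

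\subsubsection{Main results}

\noindent{\bf Plane networks:}
A network is \emph{proper plane} if it is embedded in $\R^2$ so that each
compact set meets finitely many vertices and edges. In
Theorem~\ref{plane} we prove that on every such network
\begin{equation}
\mu=\nu\qquad\text{or}\qquad\mu\perp\nu .
\end{equation}
For bounded degrees and unit conductances this follows from the
connectedness of the free forest, due to Hutchcroft and Nachmias
\cite{HN19}. We assume nothing on degrees, faces or conductances.

\smallskip\noindent{\bf Ends:}
It is shown in \cite[Corollary 3.6]{CLY} that, if the laws are distinct and
not singular, then for each finite $m$ a given tree has at least $m$ ends
with positive probability. Under the same hypothesis, Theorem~\ref{ends}
gives almost surely a tree with uncountably many ends.

\smallskip\noindent{\bf The reverse direction:}
Theorem~\ref{reverse} provides a network with $\mu\ll\nu$ and
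$\nu\not\ll\mu$.

\smallskip\noindent{\bf Slow growth:}
Theorem~\ref{cubic} provides one-ended cubic graphs with distinct
equivalent laws and growth $O(R^2(\log R)^{1+\delta})$, for every
$\delta>0$. This is impossible for $\delta=0$.

\subsubsection{Organization of the paper}

\noindent{\bf Background material:}
Section~\ref{background} collects what we need on Wilson's algorithm and on
determinantal measures.

\smallskip\noindent{\bf Results:}
Section~\ref{light} studies the measures $\rho_x$ and proves the theorem on
ends. Plane networks are treated in Section~\ref{planar}.
Section~\ref{criteria} gives a sufficient condition for absolute continuity
in each direction, and Section~\ref{examples} applies them.

\smallskip\noindent{\bf Appendix:}
It contains the proofs of the two determinantal lemmas of
Section~\ref{background}.

\subsubsection{Main notation}

\begin{description}
\item[\em Functions.]
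For an oriented edge $e=(e_-,e^+)$ set $du(e)=u(e_-)-u(e^+)$. We say that
$u$ is \emph{flat} on a set of edges if $du$ vanishes there. With one
orientation fixed for each edge, $\nabla u=(\sqrt{c(e)}\,du(e))_{e\in E}$
and $\En(u)=\|\nabla u\|^2$. The space $D$ of functions of finite energy has
norm $(u(o)^2+\En(u))^{1/2}$, with $o$ a fixed vertex, and $\HD$ is its
subspace of harmonic functions. We write $D_0(S)$ for the closure of the
finitely supported functions that vanish on $S$, and $D_0=D_0(\emptyset)$.
The space $D_0$ is stable under maxima and under truncation to $[0,1]$.

\item[\em Capacity.]
$P_x$ is the law of the network random walk and $T_S$ is the hitting time
of $S$. We set $\Capa(S)=\inf\{\En(u):u\in D_0,\ u=1\text{ on }S\}$. This is
the supremum of the capacities of the finite subsets of $S$. For finite $S$,
\begin{equation}\label{cap}
\Capa(S)=\sum_{e_-\in S,\ e^+\notin S}c(e)\,P_{e^+}(T_S=\infty).
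\end{equation}
In particular $\Capa(S)\le\sum_{z\in S}c(z)$, where
$c(z)=\sum_{e\ni z}c(e)$.

\item[\em Exploration.]
We fix an enumeration of $E$, call $K_n$ the set of the first $n$ edges, and
put $\mathcal{F}_n=\sigma(F\cap K_n)$. The network $G_n$ is obtained by
contracting $F\cap K_n$ and deleting $K_n\setminus F$. We set
$\|w\|_n^2=\sum_{e\notin K_n}w(e)^2$ and $\En_n(u)=\|\nabla u\|_n^2$. The law
of $\gamma_x$ given $\mathcal{F}_n$ is $\rho_x^n$.

\item[\em Forests.]
$F+e$ and $F-e$ are obtained by adding and removing $e$, and
$x\leftrightarrow y$ means that $x$ and $y$ lie in the same tree. A ray is
an infinite simple path, and an end of a tree is a class of rays sharing a
tail. A ray, or its end, is \emph{heavy} if its vertex set has infinite
capacity. A tree with no heavy ray is \emph{light}.
\end{description}

\section{Background material}\label{background}

\subsection{Wilson's algorithm and sets of roots}

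We use the following standard facts \cite{W96,BLPS,LP}.
\begin{enumerate}
\item Under $\mu_S$, the oriented path out of $x$ is the loop erasure of the
walk from $x$ stopped at $T_S\le\infty$. Given that this path is $\sigma$,
the other edges have law $\mu_{S\cup\sigma}$. The same holds in $G^N$.
\item Given $\mathcal{F}_n$, the rest of the forest is the corresponding
forest of $G_n$.
\item (Kirchhoff) The mean signed number of crossings of the edges by
$\gamma_x$ is the unit current from $x$ to infinity. Its energy is
$1/\Capa(x)=\lim_N Z^N(\{x\})/Z^N(\emptyset)$.
\end{enumerate}

The first part of the next lemma comes from releasing roots in Wilson's
stack representation, the device used in \cite[Section 6.1]{AG} to couple
forests with different killing rates.

\begin{lemma}\label{roots}{\bf (Changing the roots)}
\begin{itemize}
\item[(i)] If $S\subset S'$, the union of the trees rooted in $S$ is
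stochastically smaller under $\mu^N_{S'}$ than under $\mu^N_S$.
\item[(ii)] For every edge $e$ out of $x$ and every event $\A$,
\begin{equation}
\mu(\gamma_x\text{ starts with }e,\ F-e\in\A)
\le\frac{c(e)}{\Capa(x)}\,\mu_x(\A).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put a stack of independent arrows at each vertex outside
$S\cup\{\partial\}$. Pop the cycles that avoid $S'$ until none is left. The
visible arrows outside $S'$ then have law $\mu^N_{S'}$. Go on popping all
cycles. The outcome does not depend on the order of popping and has law
$\mu^N_S$. A vertex whose arrows already led to $S$ never lies on a cycle
again, which proves (i).

In $G^N$, removing $e$ maps the spanning trees considered in (ii)
injectively to forests rooted at $\{x,\partial\}$, and divides their weights
by $c(e)$. Letting $N\to\infty$ gives (ii) for cylinder events, hence for
all events.
\end{proof}

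\subsection{Determinantal measures}

For a closed subspace $H$ of $\ell^2(E)$, let $\Prob^H$ be the determinantal
measure whose kernel is the orthogonal projection on $H$. Then
\cite{BLPS,L03}
\begin{equation}
\mu_S=\Prob^{\nabla D_0(S)},\qquad \nu=\Prob^{\nabla D},\qquad
\nabla D=\nabla D_0\oplus\nabla\HD .
\end{equation}
There is a coupling $W\subset F$ with $W$ of law $\mu$ and $F$ of law $\nu$.
Taking the trace of the difference of the kernels gives
\begin{equation}\label{coupling}
\E|F\setminus W|=\dim(\HD/\R).
\end{equation}

The next lemma is a Hilbert space form of the conductance martingale of
Morris \cite{M03}; see also \cite{L03,LMS}. Its last assertion generalizes
the resistance formulas for densities used in \cite{CLY}.

\begin{lemma}\label{mart}{\bf (Two supermartingales)}
For $v\in\ell^2(E)$ set, with $0/0=0$,
\begin{align}
M_n&=\inf\{\|w\|_n^2:\ w\in v+H,\ w=0\text{ on }F\cap K_n\},\\
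M_n^*&=\sup\{\langle v,w\rangle^2/\|w\|_n^2:\ w\in H,\ w=0\text{ on }F\cap K_n\}.
\end{align}
Both are nonnegative supermartingales under $\Prob^H$. If $v\notin H$ and
$H'=H+\R v$, then $\Prob^{H'}(\A)/\Prob^H(\A)=M_n/M_0$ on each atom $\A$ of
$\mathcal{F}_n$ with $\Prob^H(\A)>0$.
\end{lemma}

We also need a zero-one law of the kind that makes the number of trees
deterministic \cite{HN17}.

\begin{lemma}\label{zeroone}{\bf (Exchanges)}
Let $\Prob^H(\Omega_0)=1$. Suppose that $\one_\A(F)=\one_\A(F')$ whenever
$F,F'\in\Omega_0$ and $F'$ is obtained from $F$ by removing one edge and
adding another. Then $\Prob^H(\A)\in\{0,1\}$.
\end{lemma}

Two instances of $M_n^*$ will be used throughout. Define
\begin{align}
U_n(x)&=\inf\{\En_n(u):\ u\in D_0,\ u(x)=1,\ u\text{ flat on }F\cap K_n\},\\
R_n(x,y)&=\sup\{(u(x)-u(y))^2/\En_n(u):\ u\in D,\ u\text{ flat on }F\cap K_n\}.
\end{align}
These are the capacity of $x$ and the free resistance between $x$ and $y$
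in $G_n$. By Lemma~\ref{mart}, $1/U_n(x)$ is a supermartingale under $\mu$
and $R_n(x,y)$ is a supermartingale under $\nu$. Hence
\begin{gather}
U(x)=\lim_n U_n(x)\in(0,\infty]\quad\text{exists $\mu$-a.s.,}\label{mass}\\
\sup_n R_n(x,y)<\infty\quad\text{for all $x,y$, $\nu$-a.s.}\label{free}
\end{gather}
We call $U(x)$ the \emph{mass} of the tree of $x$.

\section{Light trees and their ends}\label{light}

\subsection{Heavy rays}

We first check that a heavy ray gives away the root of its tree.

\begin{lemma}\label{heavy}
$\mu$-a.s., every heavy ray in the tree of $x$ shares a tail with
$\gamma_x$. In particular this tree is light if and only if
$\Capa(\gamma_x)<\infty$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ and order the edges at each vertex. Two paths from $v$,
neither of which extends the other, are then ordered by the first place
where they differ. Let $\eta=(\eta_0,\dots,\eta_m)$ be a simple path from
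$v$, with vertex set $S$. An edge $e$ with $e_-=\eta_i$ and $e^+\notin S$ is
a \emph{right exit} if $i=m$ or if $e$ comes after $(\eta_i,\eta_{i+1})$.
Let $\Capa^>(\eta)$ be the contribution of the right exits to \eqref{cap}.

Let $\mathcal{P}$ be a finite family of simple paths from $v$ with
$\Capa^>\ge r$, none of which extends another. Let $\A_\eta$ be the event
that $\eta$ is the first member of $\mathcal{P}$ contained in $F$. We work
in $G^N$ with $N$ large. Let $\mathcal{B}$ be the set of forests $\phi$
rooted at $S\cup\{\partial\}$ such that $\eta\cup\phi\in\A_\eta$. Then
\begin{equation}
Z^N(\{v\})\,\mu^N_v(\A_\eta)=c(\eta)\,Z^N(S)\,\mu_S^N(\mathcal{B}).
\end{equation}
Suppose that $e$ is a right exit, $\phi\in\mathcal{B}$, and
$e^+\leftrightarrow\partial$ in $\phi$. Then $\eta\cup\phi\cup\{e\}$ is a
spanning tree. It lies in $\A_\eta$, because each of its paths from $v$
through $e$ extends $\eta$ or comes after $\eta$. Different pairs
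$(e,\phi)$ give different trees, so
\begin{equation}
Z^N(\emptyset)\,\mu^N(\A_\eta)\ge c(\eta)\,Z^N(S)
\sum_{e\text{ right exit}}c(e)\,
\mu_S^N(\mathcal{B},\,e^+\leftrightarrow\partial).
\end{equation}
The event $\mathcal{B}$ depends only on the trees rooted in $S$ and is
decreasing in them. Conditioning on the path from $e^+$ to $\partial$ and
using Lemma~\ref{roots}(i), we get
\begin{equation}
\mu_S^N(\mathcal{B},\,e^+\leftrightarrow\partial)
\ge\mu_S^N(\mathcal{B})\,P_{e^+}(T_S=\infty).
\end{equation}
Therefore
$Z^N(\emptyset)\mu^N(\A_\eta)\ge rZ^N(\{v\})\mu^N_v(\A_\eta)$. The events
$\A_\eta$ are disjoint. Summing over $\eta$ and letting $N\to\infty$, we
find that, under $\mu_v$, the forest contains a member of $\mathcal{P}$ with
probability at most $\Capa(v)/r$.

Let $\mathcal{P}$ increase to the family of all minimal paths with
$\Capa^>\ge r$, and let $r\to\infty$. We see that $\Capa^>$ is
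$\mu_v$-a.s.\ bounded on the paths of $F$ from $v$. The same is true with
all orders reversed, and the two quantities add up to at least the capacity
of the path. So $\mu_v$-a.s.\ no heavy ray starts at $v$. By
Lemma~\ref{roots}(ii), the same holds $\mu$-a.s.\ once the first edge of
$\gamma_v$ is removed. Finally, a ray in the tree of $x$ that shares no
tail with $\gamma_x$ has a tail which starts at some $v$ and avoids the
first edge of $\gamma_v$.
\end{proof}

\subsection{The conditional law of the root}

The following inequality links $\rho_x^n$ with the energy. It holds on each
atom of $\mathcal{F}_n$ for all test functions at once. We may therefore
apply it to a function that depends on the whole forest.

\begin{lemma}\label{flow}
$\mu$-a.s., for all $n$, $x$ and $\theta\in D_0$,
\begin{equation}
\Bigl(\theta(x)-\int\sum_{e\in\gamma\cap K_n}d\theta(e)\,
\rho_x^n(d\gamma)\Bigr)^2\le\frac{\En_n(\theta)}{U_n(x)},
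\end{equation}
where the edges are oriented along $\gamma$.
\end{lemma}

\begin{proof}
By density we may assume that $\theta$ has finite support. Then
$\theta(x)=\sum_{e\in\gamma}d\theta(e)$ for each ray $\gamma$ from $x$. The
quantity in brackets is thus $\sum_{e\notin K_n}d\theta(e)\,i(e)$, where $i$
is the unit current from $x$ to infinity in $G_n$. This current has energy
$1/U_n(x)$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

By martingale convergence, $\rho_x^n$ a.s.\ converges to $\rho_x$ on each of
the countably many events ``$\gamma$ uses a given edge'' and ``$\gamma$
starts with a given finite path''.

\begin{definition}{\bf (Negligible rays)}
A ray $(z_0,z_1,\dots)$ of $F$ is \emph{negligible} if for every
$\varepsilon>0$ there is an $m$ with the following property. For all large
$n$ there is $\chi\in D_0$ such that $0\le\chi\le1$, $\chi(z_i)=1$ for all
$i\ge m$, $\En_n(\chi)\le\varepsilon$, and $\chi$ is flat on $F\cap K_n$
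except possibly on the first $m$ edges of the ray.
\end{definition}

\begin{proposition}\label{diffuse}{\bf (Hidden roots)}
Under $\mu$ we have $\E[U(x)\mid\gamma_x]\le\Capa(\gamma_x)$. Almost surely,
if the tree of $x$ is light, then $U(x)<\infty$, $\rho_x$-almost every ray
is negligible, and $\rho_x$ has no atoms.
\end{proposition}

\begin{proof}
Condition on $\gamma_x=\gamma$, with $\Capa(\gamma)<\infty$. The other edges
have law $\mu_\gamma$. For $g\in D_0$, apply Lemma~\ref{mart} with
$H=\nabla D_0(\gamma)$ and $v=\nabla g$. We obtain functions $u_n\in D_0$,
equal to $g$ on $\gamma$ and flat on $(F\setminus\gamma)\cap K_n$, such that
$\En_n(u_n)$ converges and
\begin{equation}\label{fatou}
\E\bigl[\lim_n\En_n(u_n)\bigm|\gamma_x=\gamma\bigr]\le\En(g).
\end{equation}
If $g=1$ on $\gamma$, then $U_n(x)\le\En_n(u_n)$. This proves the bound on
$U(x)$.

Fix such a $g$ and choose finitely supported $g_j$ with
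$\En(g-g_j)\le2^{-j}$. The function $g-g_j$ equals $1$ on a tail of
$\gamma$. By \eqref{fatou} applied to $g-g_j$, the corresponding limits tend
to $0$ a.s.\ as $j\to\infty$. Truncating to $[0,1]$, we see that $\gamma$ is
negligible. Being light is a property of the unoriented tree, so
conditioning on $F$ gives the second claim.

Now let $(z_0,z_1,\dots)$ be a negligible ray from $x$, with $\varepsilon$,
$m$, $\chi$ as in the definition. Take $n$ so large that its first $m$ edges
are in $K_n$. A sample of $\rho_x^n$ follows some number $j\le m$ of these
edges and uses no other edge of $K_n$ on which $d\chi\ne0$. The bracket in
Lemma~\ref{flow}, for $\theta=\chi$, is then the mean of $\chi(z_j)$, which
is at least $\rho_x^n(j=m)$. Letting $n\to\infty$, the ray has
$\rho_x$-measure at most $(\varepsilon/U(x))^{1/2}$. Since $U(x)>0$ and
$\varepsilon$ is arbitrary, this measure is zero.
\end{proof}

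The next lemma says that a branch which is unlikely to contain the root
also has small capacity in $G_n$.

\begin{lemma}\label{branch}{\bf (Mass of a branch)}
The following holds $\mu$-a.s. Let the tree of $x$ be light and let
$e=(a,b)$ be one of its edges, oriented away from $x$. There are
$\varphi_n\in D_0$ with $0\le\varphi_n\le1$ and $\varphi_n(b)=1$, flat on
$(F-e)\cap K_n$, such that
\begin{equation}
\limsup_n\En_n(\varphi_n)\le U(x)\,\rho_x(e\in\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Take $n$ so large that $K_n$ contains the path from $x$ to $b$. Consider the
network defined like $G_n$, but with $e$ deleted instead of contracted. In
this network let $C_b$ be the total conductance at $b$ times the probability
that the walk from $b$ never visits $\{a,b\}$ after time $0$. Define $C_a$
symmetrically. Let $C_{ab}$ be the total conductance at $b$ times the
probability of reaching $a$ before returning to $b$. By reversibility
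$C_{ab}$ is symmetric in $a$ and $b$.

By \eqref{cap}, $C_a+C_b=U_n(x)$. The first step of a loop-erased walk is
the last exit from its starting point, so
$C_b=U_n(x)\,\rho_x^n(e\in\gamma)$. The effective conductance from $b$ to
$\{a,\infty\}$ is $C_b+C_{ab}$. By the Dirichlet principle it is therefore
enough to show that $C_{ab}\to0$.

Suppose that $\gamma_a$ starts with $e$. By Lemma~\ref{roots}(ii), $F-e$ has
any property that holds $\mu_a$-a.s. In particular
$\mu_a(a\leftrightarrow b\mid\mathcal{F}_n)$, evaluated at $F-e$, tends to
$0$. By Wilson's algorithm this conditional probability is
$C_{ab}/(C_{ab}+C_b)$. Since $C_b\le U_n(x)$ is bounded, $C_{ab}\to0$.
Otherwise $\gamma_b$ starts with the reverse of $e$, and we exchange the
roles of $a$ and $b$.
\end{proof}

\subsection{Uncountably many ends}

\begin{theorem}\label{ends}{\bf (Ends)}
Suppose that $\mu$ and $\nu$ are distinct and not mutually singular. Then
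$\mu$-a.s.\ the forest is disconnected and has a light tree. Under both
laws, almost surely some tree has uncountably many ends.
\end{theorem}

\begin{proof}
By Lemma~\ref{heavy}, $\mu$ is carried by the forests whose trees have at
most one heavy end each. Removing an edge from such a forest raises by one
both the number of trees and the number of light trees, finite trees being
light. By Lemma~\ref{zeroone}, both numbers are $\mu$-a.s.\ constant. If
there were only one tree, the coupling $W\subset F$ would give $\mu=\nu$.

Suppose that there is no light tree. Let $\Omega_0$ be the set of forests
whose trees all have a heavy end, and $\A$ the set of those whose trees all
have exactly one. Then $\mu(\A)=1$, and the coupling gives
$\nu(\Omega_0)=1$. Removing an edge from a forest in $\A$ creates exactly
one light tree. If adding another edge leads back to $\Omega_0$, this edge
must join the light tree to another one, and the result lies in $\A$.
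Lemma~\ref{zeroone} thus gives $\nu(\A)\in\{0,1\}$. In the first case
$\mu\perp\nu$. In the second case no tree of $F$ contains two trees of $W$,
so $\mu=\nu$. Both are excluded.

Hence there is a.s.\ a light tree. By Proposition~\ref{diffuse}, its ends
carry a probability measure without atoms, so they are uncountable. The tree
of $F$ that contains it has uncountably many ends too.
\end{proof}

\noindent{\bf Remark:}
That the orientation of a wired tree can fail to be visible goes back to the
examples of Heicklen and Lyons \cite{HL}. For the particular network with
equivalent laws built in \cite{CLY}, infinitely many ends were obtained in
Remark 3.7 there.

\section{Plane networks}\label{planar}

\begin{theorem}\label{plane}{\bf (Dichotomy in the plane)}
On every proper plane network, $\mu=\nu$ or $\mu\perp\nu$.
\end{theorem}

The idea is that finitely many negligible rays fence in almost all the mass
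of a light tree. This insulates the tree from the other ones, which
\eqref{free} forbids in the free forest.

\begin{proof}
Suppose that the laws are distinct and not singular. By Theorem~\ref{ends},
$\mu$-a.s.\ there are a vertex $x$ in a light tree and a vertex $y$ in
another tree. We show that $\mu$-a.s., for every such pair,
\begin{equation}\label{goal}
R_n(x,y)\to\infty .
\end{equation}
Together with \eqref{free} this gives $\mu\perp\nu$, a contradiction. Fix a
typical forest $F$, such a pair $x,y$, and $\varepsilon>0$.

\smallskip\noindent{\bf Step 1: A fence.}
Take $q\ge2$ with $2/(q+1)<\varepsilon$, and let
$\gamma^1,\dots,\gamma^{q+1}$ be independent samples of $\rho_x$. They are
a.s.\ distinct and negligible. Their union is a properly embedded tree with
$q+1$ ends, so its complement in the plane has $q+1$ faces. Erasing the part
of $\gamma^j$ that belongs to no other of these rays merges two faces, and
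the erased part lies in the merged face. Each face takes part in this merger
for exactly two values of $j$. By exchangeability, $\gamma^{q+1}$ meets the
face of $\gamma^1\cup\dots\cup\gamma^q$ that contains $y$ with probability
$2/(q+1)$.

We can therefore fix negligible rays $\gamma^1,\dots,\gamma^q$ from $x$,
with union $\Gamma$, such that the set $A$ of vertices in the open face of
$\Gamma$ containing $y$ satisfies
\begin{equation}\label{fence}
\rho_x(\gamma\text{ meets }A)\le\varepsilon .
\end{equation}
Every edge with exactly one endpoint in $A$ has its other endpoint in
$\Gamma$.

\smallskip\noindent{\bf Step 2: A function of small energy.}
Use the negligibility of each $\gamma^j$ with $\varepsilon/q$ in place of
$\varepsilon$. This gives a common $m$ and, for large $n$, functions
$\chi_n^1,\dots,\chi_n^q$. Let $E_0$ be the set of the first $m$ edges of
the $q$ rays, and $\Gamma_0$ the set of their first $m+1$ vertices. Let
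$E_1$ be the finite set of edges of $F$ from $\Gamma_0$ to $A$. A ray of $F$
from $x$ uses at most one edge of $E_1$, so \eqref{fence} gives
$\sum_{e\in E_1}\rho_x(e\in\gamma)\le\varepsilon$. For $e\in E_1$, let
$\varphi_n^e$ be given by Lemma~\ref{branch}.

Let $\theta_n\in D_0$ be the maximum of all the $\chi^j_n$ and
$\varphi_n^e$. It takes values in $[0,1]$. It equals $1$ on
$\Gamma\setminus\Gamma_0$ and at the endpoints in $A$ of the edges of $E_1$.
It is flat on $(F\cap K_n)\setminus(E_0\cup E_1)$. The energy of a maximum
is at most the sum of the energies, so for large $n$
\begin{equation}\label{small}
\En_n(\theta_n)\le(U(x)+2)\,\varepsilon .
\end{equation}
The finite set $E_0\cup E_1$ lies outside the tree of $y$. Hence the
$\rho_y^n$-probability of using one of its edges tends to $0$, and
Lemma~\ref{flow} gives
\begin{equation}
\limsup_n\theta_n(y)^2\le(U(x)+2)\,\varepsilon/U(y).
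\end{equation}
Since $U(x)<\infty$ and $U(y)>0$, for $\varepsilon$ small enough we have
$\theta_n(y)\le1/2$ for all large $n$.

\smallskip\noindent{\bf Step 3: Cutting along the fence.}
Set $\psi_n=\theta_n$ on $A$ and $\psi_n=1$ elsewhere. Take $n$ so large
that $K_n$ contains all the edges at $\Gamma_0$. There are three kinds of
edges.
\begin{itemize}
\item On an edge with no endpoint in $A$, $d\psi_n=0$.
\item An edge inside $A$, or between $A$ and $\Gamma\setminus\Gamma_0$, is
not in $E_0\cup E_1$ and has $d\psi_n=d\theta_n$.
\item An edge between $A$ and $\Gamma_0$ is in $K_n$. If it is in $F$, then
it is in $E_1$ and $\psi_n=1$ at both its endpoints.
\end{itemize}
So $\psi_n\in D$ is flat on $F\cap K_n$, and
$\En_n(\psi_n)\le\En_n(\theta_n)$. As $\psi_n(x)-\psi_n(y)\ge1/2$,
\eqref{small} yields
\begin{equation}
\liminf_nR_n(x,y)\ge\frac{1}{4(U(x)+2)\,\varepsilon}.
\end{equation}
Letting $\varepsilon\to0$ proves \eqref{goal}.
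\end{proof}

\noindent{\bf Remark:}
Properness is used in Step 1, where the rays must separate the plane. We
make no claim about planar networks that have no proper embedding.

\section{Two criteria for absolute continuity}\label{criteria}

Both criteria rest on the cost of joining two trees. We write
$\A+e=\{F+e:F\in\A\}$.

\begin{lemma}\label{insert}{\bf (Insertion)}
Let $e=(x,y)$ and let $\A$ be an event on which $x\not\leftrightarrow y$.
Then
\begin{equation}
\mu(\A+e)\ge c(e)\int_\A\frac{d\mu}{U(x)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $e\in K_n$, and let $\mathcal{C}$ be an atom of $\mathcal{F}_n$ of
positive probability on which $e$ is absent. By Kirchhoff's formula,
$\mu(\mathcal{C}+e)/\mu(\mathcal{C})$ is $c(e)$ times the wired resistance
between $x$ and $y$ in $G_n$. Let $h_n(z)$ be the probability that the walk
on $G_n$ from $z$ hits $x$. This function has energy $U_n(x)$, so the
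resistance is at least $(1-h_n(y))^2/U_n(x)$. Running Wilson's algorithm
from $x$ and then from $y$ shows that
$h_n(y)\le\mu(x\leftrightarrow y\mid\mathcal{F}_n)$, which tends to $0$
a.s.\ on $\A$.

On $\{e\notin F\}$, the ratios $\mu(\mathcal{C}+e)/\mu(\mathcal{C})$ converge
a.s.\ to the density of the absolutely continuous part of
$\mu(\,\cdot\,+e)$. This density is thus at least $c(e)/U(x)$ on $\A$.
\end{proof}

The first criterion uses the monotone coupling, as is done in
\cite[Lemma 3.4]{CLY} for one particular network.

\begin{proposition}\label{nu}{\bf (Free with respect to wired)}
If $\dim(\HD/\R)<\infty$ and $\Capa(\gamma_x)<\infty$ a.s.\ for every $x$,
then $\nu\ll\mu$.
\end{proposition}

\begin{proof}
All masses are finite, by Proposition~\ref{diffuse}. Let
$\mu(\mathcal{N})=0$. By Lemma~\ref{insert}, the forests that are turned
into an element of $\mathcal{N}$ by adding one edge between two trees form a
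$\mu$-null set. By induction, so do the forests that are turned into an
element of $\mathcal{N}$ by adding finitely many edges without creating a
cycle. By \eqref{coupling}, the free forest is obtained from the wired one
in this way. Hence $\nu(\mathcal{N})=0$.
\end{proof}

\begin{proposition}\label{mu}{\bf (Wired with respect to free)}
Let $V=V^+\sqcup V^-$, and let $B$ be the set of edges from $V^+$ to $V^-$.
Assume that $B$ has finite total conductance and that
\begin{equation}\label{space}
D=D_0+\R\one_{V^+}+\R\one_{V^-}.
\end{equation}
Assume also that there are sets $B_i\subset B$, of total conductances
$\beta_i>0$, such that as $i\to\infty$, uniformly in $(x,y)\in B_i$,
\begin{equation}\label{hyp}
\E|\gamma_x\cap B|+\E|\gamma_y\cap B|\to0
\quad\text{and}\quad
\Capa(\gamma_x)/\beta_i\to0\text{ in probability.}
\end{equation}
Then $\dim(\HD/\R)=1$, $\mu\ne\nu$ and $\mu\ll\nu$.
\end{proposition}

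\begin{proof}
Let $M_n$ be as in Lemma~\ref{mart}, with $H=\nabla D_0$ and
$v=\nabla\one_{V^+}$. It is enough to show that $\mathcal{N}=\{M_n\to0\}$ is
$\mu$-null. Indeed, then $v\notin H$, and $\nabla D=H+\R v$ by
\eqref{space}. The density of the absolutely continuous part of $\nu$ is
then $\lim M_n/M_0$, which is positive $\mu$-a.s.

The variables $|\gamma_z\cap B|$ are integrable, because the walk from $z$
crosses an edge $e$ at most $2c(e)/\Capa(z)$ times on average. Call
$e=(x,y)\in B$ \emph{useful} for $F$ if the mean of $|\gamma\cap B|$ is at
most $1/10$ under both $\rho_x$ and $\rho_y$. Then, with positive
conditional probability, $\gamma_x$ stays in $V^+$ and $\gamma_y$ stays in
$V^-$. So $x\not\leftrightarrow y$. Let $\A_e$ be the set of
$F\in\mathcal{N}$ for which $e$ is useful. We discard from it the null set
where \eqref{mass}, Lemma~\ref{flow}, or the convergence of the martingales
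$\int|\gamma\cap B|\,\rho_z^n(d\gamma)$ fails.

We claim that the sets $\A_e+e$, $e\in B$, are disjoint. Suppose that
$F+e=F'+e'$, with $F\in\A_e$, $F'\in\A_{e'}$ and $e=(x,y)\ne e'$. Then
$e\in F'$ and $M_n(F')\to0$. So there are functions
$u_n=\one_{V^+}+\theta_n$, flat on $F'\cap K_n$, with $\En_n(u_n)\to0$. As
$K_n$ is finite we may take $\theta_n$ finitely supported, and then truncate
so that $0\le u_n\le1$. Since $B$ has finite total conductance,
$\En_n(\theta_n)\to0$. Moreover $\theta_n$ is flat on
$(F\cap K_n)\setminus B$, and $|d\theta_n|\le2$ everywhere.
Lemma~\ref{flow}, applied to the forest $F$, gives
\begin{equation}
\limsup_n|\theta_n(x)|\le\tfrac15,\qquad
\limsup_n|\theta_n(y)|\le\tfrac15 .
\end{equation}
But $u_n(x)=u_n(y)$ for large $n$, that is, $\theta_n(y)-\theta_n(x)=1$.
This contradiction proves the claim.

Fix $\varepsilon>0$. By \eqref{hyp}, Proposition~\ref{diffuse} and Markov's
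inequality, for large $i$ each $(x,y)\in B_i$ is useful and satisfies
$U(x)\le\varepsilon\beta_i$ with probability at least $1-\varepsilon$. The
claim and Lemma~\ref{insert} give
\begin{equation}
1\ge\sum_{e\in B_i}\mu(\A_e+e)
\ge\sum_{e\in B_i}c(e)\,\frac{\mu(\mathcal{N})-\varepsilon}{\varepsilon\beta_i}
=\frac{\mu(\mathcal{N})-\varepsilon}{\varepsilon}.
\end{equation}
Thus $\mu(\mathcal{N})\le2\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\section{Two examples}\label{examples}

We borrow from \cite{CLY} the layout of two layered rails joined by rungs of
finite total conductance. Their complete bipartite layers are replaced by a
shift register, which mixes with degrees at most three. For the reverse
direction we add a line of large conductances along the rails.

\subsection{A rail of degree three}

Fix $\delta\in(0,1]$. The layer $L_k$, $k\ge0$, is a copy of
$\{0,1\}^{I_k}$, where $I_k=(a_k,a_k']$ is an interval of integers and
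$a_0=a_0'=0$. A word of $L_k$ and a word of $L_{k+1}$ are adjacent if they
agree on $I_k\cap I_{k+1}$. The step from $k$ to $k+1$ is a \emph{split}
($a'$ increases by one), a \emph{merge} ($a$ increases by one) or a
\emph{copy} (no change). Block $j\ge1$ consists of the six steps from
$L_{6j-6}$ to $L_{6j}$:
\begin{center}
split,\quad split,\quad split or copy,\quad merge,\quad copy,\quad copy.
\end{center}
The third steps are chosen so that
\begin{equation}
|I_{6j-6}|=j-1+\lfloor(1+\delta)\log_2((j+2)/3)\rfloor .
\end{equation}
This is possible since the right-hand side has increments $1$ or $2$. Each
edge of block $j$ gets conductance $2^{-j}$.

All degrees are $2$ or $3$, and the vertices of $L_{6j-1}$ have degree $2$.
The layers of block $j$ have size of order $2^jj^{1+\delta}$. The total
conductance $C_k$ between $L_k$ and $L_{k+1}$ is therefore of order
$(k+1)^{1+\delta}$, and
\begin{equation}
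r_k=\sum_{l\ge k}1/C_l=O((k+1)^{-\delta}).
\end{equation}

\begin{lemma}\label{rail}
The rail is transient and satisfies $D=D_0+\R$. For every finitely supported
$\theta$ on the rail,
\begin{equation}\label{hardy}
\frac{1}{|L_k|}\sum_{z\in L_k}\theta(z)^2\le r_k\,\En(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Start at a uniform vertex $z\in L_k$ and repeatedly follow a uniformly
chosen upward edge. The edge $e_l$ used between $L_l$ and $L_{l+1}$ is
uniformly distributed. By the Cauchy--Schwarz inequality,
$\theta(z)^2\le r_k\sum_{l\ge k}C_l\,d\theta(e_l)^2$. Taking expectations
gives \eqref{hardy}, and hence transience.

Two random walks started in the same layer can be coupled so that they
always lie in the same layer and draw the same new letters. They can then
only disagree on coordinates of the initial interval. Since $a_k\to\infty$,
they a.s.\ meet. A bounded harmonic function is thus constant on each layer.
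Harmonicity at $L_0,L_1,\dots$ in turn shows that it is constant. The absence
of nonconstant bounded harmonic functions implies $\HD=\R$
\cite[Chapter 9]{LP}, which is the assertion $D=D_0+\R$.
\end{proof}

\subsection{Rungs and a heavy line}

Take two rails, with layers $L_k^+$ and $L_k^-$. Choose
$k_1<k_2<\cdots$, all of the form $6j-1$, with $r_{k_i}\le4^{-i}$. Join each
vertex of $L_{k_i}^+$ to its copy in $L_{k_i}^-$ by a rung of conductance
$2^{-i}/|L_{k_i}|$. These rungs form a set $B_i$ of total conductance
$\beta_i=2^{-i}$. Call this network $G^{(1)}$.

The network $G^{(2)}$ is obtained from $G^{(1)}$ by adding a line
$\dots,t_1^-,t_0^-,t_0^+,t_1^+,\dots$ with
\begin{equation}
c(t_0^-,t_0^+)=100,\qquad c(t_{k-1}^\pm,t_k^\pm)=100\cdot2^k\quad(k\ge1),
\end{equation}
and by joining $t_k^\pm$ to each vertex of $L_k^\pm$ with conductance
$b_k/|L_k|$, where $b_k=1/(k+1)$. The point of this choice is that
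\begin{equation}\label{bk}
\sum_kb_k=\infty\qquad\text{and}\qquad\sum_kb_kr_k<\infty .
\end{equation}
The first condition will prevent Dirichlet functions from separating a rail
from its half-line. The second will let the random walk stay in the rail.

\begin{lemma}\label{both}
On both $G^{(1)}$ and $G^{(2)}$ we have $\dim(\HD/\R)=1$, $\mu\ne\nu$ and
$\mu\ll\nu$. On $G^{(1)}$ we also have $\nu\ll\mu$.
\end{lemma}

\begin{proof}
We check the hypotheses of Proposition~\ref{mu}, with $V^\pm$ the set of
vertices of sign $\pm$. The cut $B$ has total conductance at most $101$.

Split the network into pieces: the two rails and, for $G^{(2)}$, the two
half-lines. Each piece on its own satisfies $D=D_0+\R$. Extending a finitely
supported function $\theta$ on a piece by zero multiplies its energy by at
most a constant. For a rail this follows from \eqref{hardy} and \eqref{bk}.
For a half-line it follows from $\theta(t_k^\pm)^2\le2^{-k}\En(\theta)$. So
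the space $D_0$ of each piece is contained in that of the network. Every
$u\in D$ is thus the sum of an element of $D_0$ and of a function of finite
energy that is constant on each piece. As $\sum b_k=\infty$, the constants on
a rail and on its half-line agree. This proves \eqref{space}.

Call the layers and the single vertices $t_k^\pm$ \emph{classes}. All the
vertices of a class have the same conductance to any given class. The class
of the random walk therefore performs the random walk on the network in
which each class is shorted. Let $g(\alpha,\alpha')$ be the mean number of
visits to $\alpha'$ from $\alpha$, divided by $\sum_{z\in\alpha'}c(z)$. This
Green function is symmetric and satisfies
$g(\alpha,\alpha')\le g(\alpha,\alpha)$. Rayleigh's principle gives
$g(L_k^\pm,L_k^\pm)\le r_k$. For a walk started in $L_k^\pm$ we obtain three
estimates.
\begin{itemize}
\item The mean number of crossings of $B$ is at most $202\,r_k$.
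\item In $G^{(2)}$, the probability of ever entering the line is at most
$2\sum_lb_l\min(r_k,r_l)$. By \eqref{bk} this tends to $0$ as $k\to\infty$.
\item The mean of the sum of $c(z)$ over all visits to rail vertices $z$ is
at most $r_k\sum_{z\text{ in a rail}}c(z)^2$. This is $O(r_k)$, because
$c(z)=O(2^{-j})$ in block $j$.
\end{itemize}
When the walk avoids the line, the sum in the third estimate bounds the
capacity of its loop erasure. Since $r_{k_i}/\beta_i\le2^{-i}$,
\eqref{hyp} follows and Proposition~\ref{mu} applies. In $G^{(1)}$ the third
estimate also shows that all outgoing rays have finite capacity, so
Proposition~\ref{nu} applies as well.
\end{proof}

\begin{theorem}\label{reverse}{\bf (The reverse direction)}
The network $G^{(2)}$ satisfies $\dim(\HD/\R)=1$, $\mu\ll\nu$ and
$\nu\not\ll\mu$.
\end{theorem}

\begin{proof}
Only $\nu\not\ll\mu$ remains to be shown. Let $\A$ be the event that $F$
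contains the whole line. Since $\Capa(t_k^\pm)\ge2^k$, both halves of the
line are heavy. Lemma~\ref{heavy} gives $\mu(\A)=0$.

Let $e=(t_{k-1}^+,t_k^+)$. It lies on the boundary of
$V^-\cup\{t_0^+,\dots,t_{k-1}^+\}$, and the other boundary edges of this set
have total conductance at most $k+1$. Testing with the indicator of this set
shows that the free resistance across $e$ is at least $1/(c(e)+k+1)$. By
Kirchhoff's formula,
\begin{equation}
\nu(e\notin F)\le\frac{k+1}{100\cdot2^k}.
\end{equation}
The same bound holds on the negative side and, with $k=0$, for the central
edge. These bounds sum to $7/100$, so $\nu(\A)>0$.
\end{proof}

\subsection{Cubic graphs of slow growth}

\begin{theorem}\label{cubic}{\bf (Slow growth)}
For every $\delta>0$ there is a simple one-ended cubic graph, with unit
conductances and $\dim(\HD/\R)=1$, on which $\mu\ne\nu$ and
$\mu\ll\nu\ll\mu$, and in which the ball of radius $R$ around a fixed vertex
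has $O(R^2(\log R)^{1+\delta})$ vertices.
\end{theorem}

\begin{proof}
We may assume $\delta\le1$. In $G^{(1)}$ all degrees are $2$ or $3$ and all
resistances $1/c(e)$ are integers. Replace each edge $e$ by a path of
$1/c(e)$ unit edges. Then, for each vertex of degree $2$, take a new complete
graph on four vertices, subdivide one of its edges, and join the vertex to
the subdividing vertex. The result is simple and cubic. Its harmonic
functions correspond to those of $G^{(1)}$, with the same energy.

Under either boundary condition, the new forest is obtained from the old one
by the same random rule. A present edge becomes its whole path. An absent
edge becomes its path with one uniformly chosen edge removed. Each pendant
graph, with its joining edge, receives a uniform spanning tree. All these
choices are independent. Absolute continuity is therefore preserved in both
directions. The laws remain distinct, since the old forest can be read off
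the new one.

Any two words in a layer have upward paths that meet, and there are rungs at
arbitrarily high layers. So the part of the graph above any layer is
connected. Its complement is finite, and the graph is one-ended.

Rungs do not change the layer, so for $j\ge2$ block $j$ lies at distance at
least $2^{j-1}$ from the vertex of $L_0^+$. The ball of radius $R$ around
this vertex therefore only meets the paths coming from edges and rungs of
the blocks $j\le1+\log_2R$. There are $O(R(\log R)^{1+\delta})$ such paths.
Whatever its length, each of them contributes $O(R)$ vertices to the ball,
pendant graphs included.
\end{proof}

\noindent{\bf Remark:}
A graph of bounded degree with volume growth $O(R^2\log R)$ is recurrent by
the Nash-Williams criterion, and then $\mu=\nu$. So the condition $\delta>0$
cannot be relaxed.

\appendix
\section{Proofs of Lemmas~\ref{mart} and~\ref{zeroone}}

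We use two results of Lyons \cite{L03}. First, let $a$ be the projection of
$\one_e$ on $H$ and $p=\|a\|^2=\Prob^H(e\in F)$. Given $e\in F$, the other
edges are determinantal for the subspace $\{w\in H:w(e)=0\}$. Given
$e\notin F$, they are determinantal for the space of restrictions of
elements of $H$ to $E\setminus\{e\}$. Second, if $H_1\subset H_2$ has
codimension one, then $\Prob^{H_1}$ and $\Prob^{H_2}$ can be coupled so that
the second set is the first one plus exactly one element
\cite[Proposition 10.3]{L03}.

\begin{proof}[Proof of Lemma~\ref{mart}]
By the first result and induction, it suffices to study the effect of
revealing one edge $e$.

Let $w$ be the element of $v+H$ of minimal norm, so that $w\perp H$, and put
$t=w(e)$. If $e$ is present, the new minimizer is $w-ta/p$. If $e$ is
absent, the new minimum is the squared distance from $w$ to $H+\R\one_e$.
The new value is, respectively,
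\begin{equation}\label{step}
\|w\|^2+\frac{t^2}{p}\qquad\text{or}\qquad\|w\|^2-\frac{t^2}{1-p}.
\end{equation}
Its mean is $\|w\|^2$ if $0<p<1$. The same holds if $p=1$, since then $t=0$.
If $p=0$ the value does not increase. So $M_n$ is a supermartingale.

For $M_n^*$, let $z\in H$ represent the linear form $\langle v,\cdot\rangle$
on $H$, and put $t=z(e)$. If $e$ is present, the form is restricted to the
orthogonal complement of $a$. If $e$ is absent, the squared norm on $H$ is
replaced by $\|\cdot\|^2-\langle a,\cdot\rangle^2$. The new value is,
respectively, $\|z\|^2-t^2/p$ or $\|z\|^2+t^2/(1-p)$. Since $t=0$ when
$p=0$, its mean is at most $\|z\|^2$ in all cases.

Finally, $\Prob^{H'}(e\in F)=p'=p+w(e)^2/\|w\|^2$. The ratios $p'/p$ and
$(1-p')/(1-p)$ are the two values in \eqref{step} divided by $\|w\|^2$.
After conditioning, $H'$ is again spanned by the new $H$ and the new
minimizer, so the ratios multiply to $M_n/M_0$. If the minimum reaches $0$,
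it stays there, and the corresponding atom is $\Prob^{H'}$-null.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{zeroone}]
Condition on $\mathcal{F}_n$, and suppose that the next edge $e$ has
conditional probability in $(0,1)$. The subspace associated with $e\in F$
has codimension one in the subspace associated with $e\notin F$. The two
conditional laws can therefore be coupled so that the configurations differ
by the exchange of $e$ with one other edge. Both lie a.s.\ in $\Omega_0$, so
the two laws give $\A$ the same probability. Hence
$\Prob^H(\A\mid\mathcal{F}_n)$ does not depend on $n$. It starts at
$\Prob^H(\A)$ and converges a.s.\ to $\one_\A$.
\end{proof}

\end{document}
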